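\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Nb}{\operatorname{Nb}}
\newcommand{\Hc}{\mathcal{H}_{d,K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\filter}{\textsc{ClusterFilter}}

\title{Attribute-Efficient PAC Learning of Polynomial Threshold Functions\\ under Log-Concave Distributions\\ with Near-Optimal Nasty-Noise Tolerance}
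\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $K$-sparse degree-$d$ polynomial threshold functions (PTFs) on $\R^n$ under nasty noise. We give a learner that works under every isotropic log-concave distribution, which it need not know. It reaches error $\epsilon$ from $(K\log(n/\epsilon)/\epsilon)^{O(d)}$ samples and tolerates a noise rate of $\epsilon/\mathrm{polylog}(1/\epsilon)$, which is optimal up to the logarithmic factor. The attribute-efficient learner of Zeng and Shen requires Gaussian data and a noise rate of order $\epsilon^{d+1}$. Our running time is $n^{O(d)}$ times a factor that is exponential in $K^d$. For every $K\le n$, we obtain the same noise tolerance with polynomially many statistical queries. The main ingredient is a dimension-free local maximal inequality: under any log-concave measure, restricted to any set, a union bound over $J$ low-degree polynomials costs only a polylogarithmic factor instead of $J$.
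\end{abstract}

\section{Introduction}

A degree-$d$ polynomial threshold function (PTF) is a function $\sign(p(x))$, where $p$ is a polynomial of degree at most $d$ on $\R^n$. It is $K$-sparse if $p$ involves at most $K$ attributes. We write $\Hc$ for this class. A learner for $\Hc$ is \emph{attribute-efficient} if its sample size is polynomial in $K^d$ and $\log n$. We want such a learner in the following model of corruption \cite{BEK}.

\begin{definition}[PAC learning with nasty noise]
Let $D$ be a distribution on $\R^n$ and $f^*\in\Hc$. A set $S$ of $M$ points is drawn independently from $D$ and labeled by $f^*$. An all-powerful adversary inspects it and replaces at most $\eta M$ of the labeled points by arbitrary ones. From the result, the learner must produce $\hat f$ such that $\Pr_{x\sim D}(\hat f(x)\ne f^*(x))\le\epsilon$ with probability $1-\delta$.
\end{definition}

A noise rate $\eta=O(\epsilon)$ is necessary, and exhaustive search attains it in time at least $n^K$ \cite{BEK}. For sparse homogeneous halfspaces, Shen and Zhang \cite{SZ} attain this tolerance efficiently, with malicious noise, under every isotropic log-concave distribution. Much less is known for $d\ge2$. Zeng and Shen \cite{ZS} gave an attribute-efficient learner for Gaussian data that tolerates $\eta=O_d(\epsilon^{d+1})$, and they pointed to optimal noise tolerance as an open problem. Without attribute efficiency, Diakonikolas et al.\ \cite{DKKLZ} reached $\eta=\epsilon^{1+c}$ for every fixed $c>0$, again for Gaussian data, and asked for $\tilde\Omega(\epsilon)$. For log-concave data, the best dimension-independent tolerance we know of in time $n^{O(d)}$ is $\epsilon^{O(d)}$, and it needs the moments of $D$ to be known \cite{DKS}.

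\subsection{Main results}

The degree $d$ is fixed throughout, and our only distributional assumption is the following.

\begin{assumption}\label{as}
$D$ is log-concave with mean zero and identity covariance. It is unknown to the learner.
\end{assumption}

\begin{theorem}[Theorem~\ref{thm:main}, informal]\label{thm:informal}
There is an algorithm that PAC learns $\Hc$ with nasty noise from $(K\log(n/\epsilon)/\epsilon)^{O(d)}$ samples, provided that $\eta\le\epsilon/\log^{O(d^4)}(1/\epsilon)$. It runs in time
\[
n^{O(d)}\cdot\big(K\log(n/\epsilon)/\epsilon\big)^{O(dK)}\cdot 2^{O(K^d)}.
\]
\end{theorem}

The proof rests on an inequality that does not mention learning.

\begin{theorem}[Local maximal inequality]\label{thm:max}
Let $\mu$ be any log-concave probability measure on $\R^n$, let $R$ be any Borel set, and let $0<\alpha\le1$. Suppose that polynomials $q_1,\dots,q_J$ of degree at most $d$ satisfy $\mu(R\cap\{|q_j|>1\})\le\alpha$ for every $j$. Then
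\[
\mu\Big(R\cap\big\{\max_j|q_j|\ge\Lambda\big\}\Big)\le2\Lambda\alpha,\qquad\text{where }\Lambda=\big\lceil b_0\log(eJ/\alpha)\big\rceil^{48d^3}
\]
and $b_0$ depends only on $d$.
\end{theorem}

For $R=\R^n$ this follows from the usual tail bounds for polynomials. For a general $R$, a single polynomial can be extremely heavy-tailed on $R$. The theorem says that the heavy tails of all of them lie essentially in one small set.

\begin{remark}[Sample complexity]
The bound has the same form as that of \cite{ZS}: it is polynomial in $K^d$, $\log^d n$ and $\epsilon^{-d}$. We have not optimized the constant in the exponent.
\end{remark}

\begin{remark}[Noise tolerance]
The tolerance depends on neither $n$ nor $K$, and the power of $\epsilon$ is one for every degree. The polylogarithmic gap to $\Omega(\epsilon)$ remains.
\end{remark}

\begin{remark}[Running time]
Since $(\log n)^{K}\le n+K^{O(K)}$, the time is $n^{O(d)}f(K,d,\epsilon)$. For $d\ge2$ it is polynomial in $n$ when $K=O(\log^{1/d}n)$ and $\log(1/\epsilon)=O(\log^{1-1/d}n)$. Here we fall short of \cite{ZS}, whose running time is polynomial for all $K$. We do not obtain polynomial time together with dimension-independent tolerance for large $K$.

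Theorem~\ref{thm:large} gives what we can prove in that regime. First, tolerance $\tilde\Omega(\epsilon)$ is attained with $(n/\epsilon)^{O(d)}$ statistical queries, so no superpolynomial statistical query lower bound exists under Assumption~\ref{as}. Second, any $g$-approximation to the fourth power of the $2\to4$ matrix norm yields tolerance $\tilde\Omega(\epsilon)/g$ in polynomial time. A known approximation then gives tolerance $\tilde\Omega(\epsilon)/\sqrt N$, where $N=\binom{n+d}{d}$. The distribution-free rate of Kearns and Li \cite{KL} is about $\epsilon/N$.
\end{remark}

\begin{remark}[Comparison to prior works]
Besides the works above, the closest is that of Diakonikolas, Kane and Ma \cite{DKM}. They learn functions of $K$ linear forms, including PTFs, under log-concave marginals with error $(1+c)\,\mathrm{opt}+\epsilon$. Their noise affects only labels and their sample size is polynomial in $n$. The exponent of $n$ is a sandwiching degree, which they bound in terms of $K$.
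\end{remark}

\subsection{Overview of main techniques}

Write $f^*=\sign(p^*)$. We use smooth boosting, so we must find a weak hypothesis on a reweighted sample. If $p^*$ has bounded kurtosis under the weights, the corrupted points cannot cancel its correlation with the labels, and some monomial gives a weak hypothesis. But reweighting destroys kurtosis bounds. For example, under the Gaussian restricted to $\{|x_1(x_2-5)|\le\xi\}$, the polynomial $x_1$ is tiny on most of the set and of order one on a light branch. As $p^*$ is unknown, we cut off the tail of every heavy-tailed polynomial we find. Two things must be shown: the cuts leave most clean points in place, and the polynomials to be cut can be found.

\medskip\noindent\textbf{1) Structural result: ladders are short.}
If the cuts removed much clean mass, there would be a long \emph{ladder}: polynomials $q_1,\dots,q_m$ and sets $A_1,\dots,A_m$ of mass at least $\beta$, such that on $A_j$ the polynomial $q_j$ is large and all earlier ones are small. We prove that $m\le\mathrm{polylog}(1/\beta)$.

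\medskip\noindent\textbf{1a) Reduction to dimension $m$.}
A ladder imposes only $m$ linear constraints on the measure, so by localization we may assume that the dimension is at most $m$. The gap between ``large'' and ``small'' is a large power of $m$. We can therefore afford to lose factors polynomial in the dimension, and we can replace the measure by the uniform measure on a small cube.

\medskip\noindent\textbf{1b) Polar derivatives.}
If a polynomial map is small on a set of relative volume $e^{-r}$, then on much of that set its Jacobian has fewer than $r$ large singular values. A random subspace of dimension $O(r)$ then contains a point with respect to which the polar derivative of the map is also often small. This lowers the degree by one. After $d$ steps each $A_j$ is represented by one linear functional, and all these functionals lie in a common space of dimension much less than $m$. Counting subset sums gives a contradiction.

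\medskip\noindent\textbf{2) Algorithmic result: it suffices to inspect clusters.}
We cannot try all $n^K$ supports. Under $D$, a sum of many monomials on disjoint attributes is concentrated. So if one monomial correlates with many disjoint ones, we obtain a cut that removes mostly corrupted points. When no such cut remains, every set of $K$ attributes splits into nearly independent \emph{clusters} taken from a short list. Kurtosis bounds tensorize over independent blocks, so only the clusters on the list need to be searched.

\subsection{Related works}

Outlier removal inside smooth boosting \cite{Ser} goes back to Klivans, Long and Servedio \cite{KLS}. The work \cite{DKM} also combines smooth boosting with the Poincar\'e inequality for log-concave measures. Our covariance cut is in the spirit of the sparse filters of \cite{DKKPS,ZS}. The loss of concentration under conditioning was identified as the obstacle for PTFs in \cite{DKKLZ}, where it is overcome for the Gaussian by super non-singular decompositions. We use no decomposition of polynomials.

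Lemma~\ref{lem:loc} is a form of the localization lemma of Lov\'asz and Simonovits \cite{LS} with several constraints, due to Fradelizi and Gu\'edon \cite{FG}. Bounding a small-ball probability through a Jacobian is a standard device; see Yomdin \cite{Yom} and Kane \cite{Kane}, and see \cite{KZ} for recent regularity results on polynomial maps of log-concave vectors. Lemma~\ref{lem:block} is the usual hypercontractivity argument for independent blocks \cite{MOO}. To our knowledge, Theorems~\ref{thm:max} and~\ref{thm:ladder} and their proof by polar derivatives are new.

\subsection{Roadmap}

Section~\ref{sec:pre} fixes notation, Section~\ref{sec:alg} presents the algorithms, and Section~\ref{sec:perf} states their guarantees. Section~\ref{sec:con} concludes. The appendices contain the proofs.

\section{Preliminaries}\label{sec:pre}

\noindent\textbf{Polynomials.}
$\Pc_{n,d}$ is the space of polynomials of degree at most $d$ on $\R^n$. We write $\|p\|_1$ for the sum of the absolute values of the coefficients of $p$. Thus $\|pq\|_1\le\|p\|_1\|q\|_1$ and $|p(x)|\le\|p\|_1\max\{1,\|x\|_\infty\}^d$ for $p\in\Pc_{n,d}$. We take $p^*$ to be nonzero and $K$-sparse. The Euclidean norm is $|\cdot|$.

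\medskip\noindent\textbf{Probability.}
A probability measure is log-concave if it has a log-concave density on the affine hull of its support. Given a finite measure $w$ on labeled points and a set $R\subseteq\R^n$, the symbols $\Pr_R,\E_R,\Cov_R,\Var_R$ refer to $w$ conditioned on $x\in R$. The \emph{kurtosis} of $q$ is $\E q^4/(\E q^2)^2$. Running times count real arithmetic operations, and we treat matrix decompositions as polynomial-time steps.

\medskip\noindent\textbf{Reserved symbols.}
$C,c$ are positive absolute constants. $C_d$ depends only on $d$ and may change from line to line. With $b_0=b_0(d)$ sufficiently large, put
\[
\Lambda(\beta)=\lceil b_0\log(e/\beta)\rceil^{48d^3},\qquad\Lambda_t=\Lambda(\epsilon t^{-7}/8).
\]
Let $t_0\ge64$ be the least power of two such that $\Lambda_t^3\le t$ for all $t\ge t_0$. Then $t_0\le(C_d\log(e/\epsilon))^{144d^3}$. The noise tolerance is governed by
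\[
\kappa=1+4(512\,t_0^4)^d\le(C_d\log(e/\epsilon))^{576d^4}.
\]
The other parameters, with each $C_d$ sufficiently large, are
\begin{gather*}
B=\log(8en/\epsilon),\qquad H=C_d(K/\epsilon)^{6d},\qquad t_1=HB^d,\qquad\theta=\frac1{Kt_1^4},\qquad\lambda=\frac{\theta^2}{8B^{16d}},\\
s=\lceil C_d(\lambda\epsilon)^{-3}\rceil,\qquad\gamma=\frac{\epsilon}{16t_1^2},\qquad\tau=\frac{\lambda\epsilon}{200},\qquad J_0=4t_1^5+\frac2\lambda.
\end{gather*}
Each of them, and its reciprocal, is at most $\Xi^{O(1)}$, where
\[
\Xi=C_d\big(K\log(en/\epsilon)/\epsilon\big)^d.
\]
Finally, $X=[-B,B]^n$.

\section{Main Algorithms}\label{sec:alg}

Algorithm~\ref{alg:main} builds a real-valued function $F$ one monomial at a time. Each monomial is used only on the region returned by Algorithm~\ref{alg:filter}.

\begin{algorithm}[t]
\caption{Main algorithm}\label{alg:main}
\begin{algorithmic}[1]
\STATE Draw $M=\Xi^{C}\log(e/\delta)$ samples, discard those with $x\notin X$, and set $F\gets0$.
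\LOOP
\STATE Give each sample $(x,y)$ the mass $\frac1M\min\{1,\max\{0,1-yF(x)\}\}$. Call this measure $w$ and its total mass $\rho$.
\STATE \textbf{if} $\rho\le\epsilon/4$ \textbf{then return} $\hat f=\sign(F)$.
\STATE $R\gets\filter(w)$.
\STATE $\phi\gets$ the signed monomial of degree at most $d$ that maximizes $\E_R[y\phi(x)]$.
\STATE $F\gets F+\gamma B^{-d}\,\phi\cdot\mathbf 1_R$.
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{$\filter(w)$}\label{alg:filter}
\begin{algorithmic}[1]
\STATE $R\gets X$.
\STATE For each monomial $\phi$ of degree at most $4d$, greedily choose a maximal family of nonconstant monomials $\psi$ of degree at most $4d$, on pairwise disjoint sets of attributes, with $|\Cov_R(\phi,\psi)|\ge\theta$. Let $\Nb(\phi)$ be the set of attributes they use.
\STATE \emph{Covariance cut.} If the family of some $\phi$ has $s$ members $\psi_1,\dots,\psi_s$, let $P=\sum_i\sign(\Cov_R(\phi,\psi_i))\,\psi_i$, and let $a$ be a median of $P$ under $\Pr_R$. Remove $\{|P-a|>2s^{3/4}\}$ from $R$ and go to Step 2.
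\STATE \emph{Tail cut.} If there are a cluster $T$, a polynomial $q\in\mathcal Q_T$ and a power of two $t\ge t_0$ with $\Pr_R(|q|\ge t)\ge t^{-5}$, remove $\{|q|\ge t\}$ from $R$ and go to Step 2.
\STATE \textbf{return} $R$.
\end{algorithmic}
\end{algorithm}

\subsection{Pruning}

By Fact~\ref{fact:lc}(b) applied to each coordinate, $D(\R^n\setminus X)\le\epsilon/8$. On $X$, a monomial of degree $k$ is bounded by $B^k$.

\subsection{Filtering}

For a set $T$ of attributes, let $\Nb(T)$ be the union of $\Nb(\phi)$ over all monomials $\phi$ of degree at most $4d$ in the attributes of $T$. A \emph{cluster} is a set $\{j_1,\dots,j_k\}$ with $k\le K$ and $j_{i+1}\in\Nb(\{j_1,\dots,j_i\})$ for all $i<k$. When Step 4 is reached, every $\Nb(\phi)$ has at most $4ds$ elements. Hence there are at most $n\,\Xi^{O(K)}$ clusters.

The polynomials of degree at most $d$ in the attributes of a cluster $T$ form a space of dimension at most $\binom{K+d}{d}$. We let $\mathcal Q_T$ be a $\frac12$-net of its unit sphere for the norm $(\E_Rq^2)^{1/2}$. A normalized grid in an orthonormal basis gives such a net, of size $C_d2^{O(K^d)}$.

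\subsection{Termination}

When the filter stops, $p^*$ has kurtosis at most $\kappa$ on $R$, although the filter never learns which attributes $p^*$ uses. The step taken by Algorithm~\ref{alg:main} then lowers a convex potential by $\gamma^2/2$. The loop ends once the misclassified samples have mass at most $\epsilon/4$.

\section{Performance Guarantees}\label{sec:perf}

We begin with the structural result, which is proved in Appendix~\ref{app:ladder}.

\begin{definition}[Ladder]
Let $\Lambda$ be a positive integer. Polynomials $q_1,\dots,q_\Lambda\in\Pc_{n,d}$ form a \emph{$(\Lambda,\beta)$-ladder} for a measure $\pi$ if, for every $j$,
\[
\pi\big(\{|q_j|\ge\Lambda\text{ and }|q_i|\le1\text{ for all }i<j\}\big)\ge\beta.
\]
\end{definition}

\begin{theorem}\label{thm:ladder}
For $0<\beta\le1$, no log-concave probability measure has a $(\Lambda(\beta),\beta)$-ladder.
\end{theorem}

\begin{lemma}\label{lem:cover}
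Let $\pi$ be a finite measure, let $R_1\supseteq\dots\supseteq R_J$, and let $q_1,\dots,q_J\in\Pc_{n,d}$ satisfy $\pi(R_j\cap\{|q_j|>1\})\le\alpha$. If no subsequence of the $q_j$ is a $(\Lambda,\beta)$-ladder for $\pi$, then
\[
\pi\Big(\bigcup_j\big(R_j\cap\{|q_j|\ge\Lambda\}\big)\Big)\le\Lambda\alpha+J\beta.
\]
\end{lemma}

\begin{proof}
Put $A_j=R_j\cap\{|q_j|\ge\Lambda\}$. Start with $U=\emptyset$ and scan $j=1,\dots,J$. If $\pi(A_j\setminus U)\ge\beta$, select $j$ and add $R_j\cap\{|q_j|>1\}$ to $U$.

A point of $A_j\setminus U$ lies in $R_i$ for every $i<j$, so it satisfies $|q_i|\le1$ for every $i$ selected earlier. Since there is no ladder, fewer than $\Lambda$ indices are selected. At the end $\pi(U)\le\Lambda\alpha$, and $\pi(A_j\setminus U)\le\beta$ for every $j$.
\end{proof}

Theorem~\ref{thm:max} follows by taking all $R_j=R$ and $\beta=\alpha/J$.

We next state the deterministic condition that we need on the clean sample. A \emph{slab} is a set $\{x:q(x)\in I\}$ or its complement, where $I$ is an interval and $q$ has degree at most $4d$ and at most $s$ monomials. Since $s\ge(K+1)^d$, this covers all $K$-sparse $q\in\Pc_{n,d}$.

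\begin{definition}[Good set]\label{def:good}
$S$ is \emph{good} if $|\Pr_{x\sim S}(x\in E)-D(E)|\le\tau$ for each of the following sets $E$:
\begin{enumerate}
\item $X$, and every intersection of at most $J_0$ slabs;
\item every set $\{\sign(F)\ne f^*\}$, where $F$ is a sum of at most $\gamma^{-2}$ terms $\gamma B^{-d}\phi\mathbf 1_R$, each with $\phi$ a signed monomial of degree at most $d$ and $R$ the intersection of $X$ with at most $J_0$ slabs.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:good}
A set of $M=\Xi^C\log(e/\delta)$ independent points from $D$ is good with probability at least $1-\delta$.
\end{proposition}

\subsection{Analysis of \textsc{ClusterFilter}}

In the next three statements, $S$ is good, $\eta\le\epsilon/32$, and $w$ is a measure from Step 3 of Algorithm~\ref{alg:main} with $\rho>\epsilon/4$. We write $w_c$ for the restriction of $w$ to the samples that the adversary did not replace.

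\begin{theorem}\label{thm:filter}
Algorithm~\ref{alg:filter} makes at most $J_0$ cuts, and at all times:
\begin{enumerate}
\item[(a)] $w_c(R)\ge\frac34\rho$;
\item[(b)] every $K$-sparse $q\in\Pc_{n,d}$ with $\E_Rq^2\le1$ has $\|q\|_1\le H$, and hence $|q|\le t_1$ on $X$.
\end{enumerate}
The same holds if a tail cut may use any $K$-sparse $q\in\Pc_{n,d}$ and any power of two $t\ge t_0$ with $\E_Rq^2\le1$ and $\Pr_R(|q|\ge t)\ge\frac23t^{-5}$.
\end{theorem}

By (b) and scaling, $\E_Rq^2>0$ for every nonzero $K$-sparse $q$. So the nets $\mathcal Q_T$ are well defined.

\subsection{Analysis of termination}

\begin{theorem}\label{thm:kurt}
When Algorithm~\ref{alg:filter} returns, $p^*$ has kurtosis at most $\kappa$ under $\Pr_R$.
\end{theorem}

\begin{lemma}\label{lem:weak}
Suppose that $R$ satisfies (a) and (b), that $p^*$ has kurtosis at most $\kappa'$ under $\Pr_R$, and that $\eta\le\epsilon/(40\kappa')$. Then some signed monomial $\phi$ of degree at most $d$ satisfies $\int_RyB^{-d}\phi(x)\,dw\ge\frac32\gamma$.
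\end{lemma}

\subsection{Main results}

\begin{theorem}[PAC guarantees]\label{thm:main}
Let Assumption~\ref{as} hold and let $\eta\le\epsilon/(40\kappa)$. With probability at least $1-\delta$, Algorithm~\ref{alg:main} returns $\hat f$ with $\Pr_{x\sim D}(\hat f(x)\ne f^*(x))\le\epsilon$. It uses $\Xi^{O(1)}\log(e/\delta)$ samples and runs in time $n^{O(d)}\,\Xi^{O(K)}\,2^{O(K^d)}\,\mathrm{polylog}(e/\delta)$.
\end{theorem}

\begin{theorem}[Large $K$]\label{thm:large}
Let Assumption~\ref{as} hold.
\begin{enumerate}
\item[(i)] Suppose an oracle, given a finitely supported measure, returns a member of $\Pc_{n,d}$ whose kurtosis is at least $1/g$ times the maximum. Then all degree-$d$ PTFs are PAC learnable with nasty noise $\eta\le\epsilon/(80gt_0^4)$, using $(n/\epsilon)^{O(d)}\mathrm{polylog}(e/\delta)$ samples, time and oracle calls.
\item[(ii)] Such an oracle exists in polynomial time with $g=\sqrt N$, where $N=\binom{n+d}{d}$.
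\item[(iii)] Let $K\le n$ be arbitrary. Suppose we have statistical query access \cite{Kea} to a distribution within total variation distance $\eta\le\epsilon/(200t_0^4)$ of the law of $(x,f^*(x))$. Then $\Hc$ is learnable to error $\epsilon$ with $n^{O(d)}\Xi^{O(1)}$ queries of tolerance $\Xi^{-O(1)}$.
\end{enumerate}
\end{theorem}

The oracle in (ii) is that of Hopkins and Tiegel \cite{HT}. Part (iii) bounds the queries but not the computation between them.

\section{Conclusion}\label{sec:con}

Sparse low-degree PTFs can be learned attribute-efficiently, at a nearly optimal rate of nasty noise, under every isotropic log-concave distribution. The reason is that the heavy tails which conditioning creates lie in a small common set, whatever the dimension. Two questions remain. One is whether the polylogarithmic loss in the tolerance can be removed. The other is whether heavy-tailed polynomials of log-concave data can be found in polynomial time, which would remove the exponential dependence on $K$.

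\begin{thebibliography}{99}\small
\bibitem{Bor} C.~Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.} 12, 1974; and Convex set functions in $d$-space. \emph{Period. Math. Hungar.} 6, 1975.
\bibitem{BEK} N.~Bshouty, N.~Eiron, E.~Kushilevitz. PAC learning with nasty noise. \emph{Theoret. Comput. Sci.} 288, 2002.
\bibitem{CW} A.~Carbery, J.~Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8, 2001.
\bibitem{DS} K.~Davidson, S.~Szarek. Local operator theory, random matrices and Banach spaces. \emph{Handbook of the Geometry of Banach Spaces} I, 2001.
\bibitem{DKKPS} I.~Diakonikolas, D.~Kane, S.~Karmalkar, E.~Price, A.~Stewart. Outlier-robust high-dimensional sparse estimation via iterative filtering. \emph{NeurIPS}, 2019.
\bibitem{DKKLZ} I.~Diakonikolas, D.~Kane, V.~Kontonis, S.~Liu, N.~Zarifis. Super non-singular decompositions of polynomials and their application to robustly learning low-degree PTFs. \emph{STOC}, 2024.
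\bibitem{DKM} I.~Diakonikolas, D.~Kane, M.~Ma. Robust learning of multi-index models under logconcave distributions via weak partial learners. arXiv:2610.41961, 2026.
\bibitem{DKS} I.~Diakonikolas, D.~Kane, A.~Stewart. Learning geometric concepts with nasty noise. \emph{STOC}, 2018.
\bibitem{FG} M.~Fradelizi, O.~Gu\'edon. A generalized localization theorem and geometric inequalities for convex bodies. \emph{Adv. Math.} 204, 2006.
\bibitem{HT} S.~Hopkins, S.~Tiegel. Algorithms with polynomially-improved approximation factors for the $2\to q$ norm, and applications. arXiv:2605.25303, 2026.
\bibitem{Kane} D.~Kane. A structure theorem for poorly anticoncentrated Gaussian chaoses and applications to the study of polynomial threshold functions. \emph{FOCS}, 2012.
\bibitem{Kea} M.~Kearns. Efficient noise-tolerant learning from statistical queries. \emph{J. ACM} 45, 1998.
\bibitem{KL} M.~Kearns, M.~Li. Learning in the presence of malicious errors. \emph{SIAM J. Comput.} 22, 1993.
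\bibitem{Kla} B.~Klartag. Logarithmic bounds for isoperimetry and slices of convex sets. \emph{Ars Inveniendi Analytica}, 2023.
\bibitem{KLS} A.~Klivans, P.~Long, R.~Servedio. Learning halfspaces with malicious noise. \emph{JMLR} 10, 2009.
\bibitem{KZ} E.~Kosov, A.~Zhukova. Nondegeneracy and regularity of polynomial pushforwards. arXiv:2608.01516, 2026.
\bibitem{LS} L.~Lov\'asz, M.~Simonovits. Random walks in a convex body and an improved volume algorithm. \emph{Random Struct. Algorithms} 4, 1993.
\bibitem{LV} L.~Lov\'asz, S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Struct. Algorithms} 30, 2007.
\bibitem{MOO} E.~Mossel, R.~O'Donnell, K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171, 2010.
\bibitem{Ser} R.~Servedio. Smooth boosting and learning with malicious noise. \emph{JMLR} 4, 2003.
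\bibitem{SZ} J.~Shen, C.~Zhang. Attribute-efficient learning of halfspaces with malicious noise: near-optimal label complexity and noise tolerance. \emph{ALT}, 2021.
\bibitem{VC} V.~Vapnik, A.~Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.} 16, 1971.
\bibitem{Yom} Y.~Yomdin. The geometry of critical and near-critical values of differentiable mappings. \emph{Math. Ann.} 264, 1983.
\bibitem{ZS} S.~Zeng, J.~Shen. Attribute-efficient PAC learning of low-degree polynomial threshold functions with nasty noise. \emph{ICML}, 2023. arXiv:2306.00673.
\end{thebibliography}

\appendix

\section{Summary of Useful Facts}

Log-concavity is preserved by affine images, by conditioning on convex sets and by weak limits \cite{Bor}. We also use the following.

\begin{fact}\label{fact:lc}
Let $\nu$ be an isotropic log-concave probability measure on $\R^k$ with density $f$.
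\begin{enumerate}
\item[(a)] $f(z)\ge e^{-5k}\sup f$ whenever $|z|\le1/9$ \cite[Theorem 5.14]{LV}.
\item[(b)] $\nu(|x|>t\sqrt k)\le e^{1-t}$ for $t>1$ \cite[Lemma 5.17]{LV}.
\item[(c)] $\Var_\nu(P)\le C\log(k+1)\,\E_\nu|\nabla P|^2$ for every polynomial $P$ \cite{Kla}.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{CW}]\label{fact:cw}
If $\mu$ is log-concave and $p$ has degree at most $d$ and $\|p\|_{L^2(\mu)}>0$, then $\mu(|p|\le t\|p\|_{L^2(\mu)})\le Cd\,t^{1/d}$ for all $t>0$.
\end{fact}

\begin{fact}[\cite{DS}]\label{fact:gauss}
Let $G$ be an $a\times b$ matrix of independent standard Gaussians. Then $\|G\|\le\sqrt a+\sqrt b+t$ with probability at least $1-e^{-t^2/2}$. If $a\le b$, its $a$-th singular value is at least $\sqrt b-\sqrt a-t$ with probability at least $1-e^{-t^2/2}$.
\end{fact}

\section{Ladders: Proof of Theorem~\ref{thm:ladder}}\label{app:ladder}

\subsection{Reduction to small cubes in low dimension}

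\begin{lemma}\label{lem:loc}
Let $\mu$ be log-concave and let $A_1,\dots,A_m$ be closed sets with $\mu(A_j)\ge\beta$. There is a log-concave probability measure $\nu$, supported on an affine subspace of dimension at most $m$, with $\nu(A_j)\ge\beta/2$ for all $j$.
\end{lemma}

\begin{proof}
Take a closed ball of $\mu$-measure at least $1-\beta/2$. Let $\mathcal N$ be the set of log-concave probability measures $\nu$ on this ball with $\nu(A_j)\ge\beta/2$ for all $j$. It contains $\mu$ conditioned on the ball. It is weakly compact because the $A_j$ are closed. Choose $\nu\in\mathcal N$ minimizing the trace of the covariance matrix, and let $a$ be its mean.

Suppose that the affine hull of its support has dimension $k>m$. For unit vectors $u$ parallel to that hull, consider the map
\[
u\mapsto\Big(\int\sign\langle u,x-a\rangle\,\big(\mathbf 1_{A_j}(x)-\beta/2\big)\,d\nu(x)\Big)_{j\le m}.
\]
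It is odd and continuous from $S^{k-1}$ to $\R^m$, so it has a zero $u$ by the Borsuk--Ulam theorem. On each side of the hyperplane $\langle u,x-a\rangle=0$, the integral of $\mathbf 1_{A_j}-\beta/2$ is then half of its total, and so is nonnegative. Thus both conditional measures lie in $\mathcal N$. Their means differ, so by the law of total variance one of them has a smaller trace than $\nu$. This is a contradiction.
\end{proof}

An \emph{$m$-cube} is an axis-parallel cube with half-side in $[m^{-3},1]$ that lies in the Euclidean ball of radius $m^2$ about the origin.

\begin{lemma}\label{lem:cube}
Let $\nu$ be isotropic log-concave on $\R^k$, let $\nu(E)\ge\beta$, and let $m\ge\max\{k,9,\log(2e/\beta)\}$. Then $E$ has relative volume at least $c\beta$ in some $m$-cube.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:lc}(b), the set $E'=E\cap\{|y|\le m^{3/2}\}$ has measure at least $\beta/2$. Let $z$ be uniform on $[-\frac1{9\sqrt m},\frac1{9\sqrt m}]^k$, so that $|z|\le1/9$. By log-concavity and Fact~\ref{fact:lc}(a),
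\[
f\big((1-\tfrac1m)y+\tfrac zm\big)\ge f(y)^{1-1/m}f(z)^{1/m}\ge e^{-5}f(y).
\]
Integrate over $y\in E'$, substitute $x=(1-\frac1m)y+\frac zm$, and average over $z$. Since $(1-1/m)^{-k}\le4$,
\[
\Pr_{x\sim\nu,\,z}\Big(\frac{mx-z}{m-1}\in E'\Big)\ge\frac{\beta}{8e^5}.
\]
For fixed $x$, the point $\frac{mx-z}{m-1}$ is uniform on a cube of half-side $\frac1{9\sqrt m(m-1)}\ge m^{-3}$. So $E'$ has relative volume at least $\beta/(8e^5)$ in one such cube. That cube meets $E'$ and has diameter at most $1$, so it is an $m$-cube.
\end{proof}

\begin{lemma}\label{lem:coef}
Let $\nu$ be isotropic log-concave on $\R^k$ and let $p\in\Pc_{k,d}$ satisfy $\nu(|p|\le1)\ge\beta$. Then $\|p\|_1\le C_d(k/\beta)^{6d}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cube} with $m=9k/\beta$ to get an $m$-cube $\Gamma$. Fact~\ref{fact:cw} for the uniform measure on $\Gamma$ gives $\|p\|_{L^2(\Gamma)}\le(Cd/\beta)^d$. Rescale $\Gamma$ to $[-1,1]^k$ and expand $p$ in orthonormal Legendre polynomials. There are at most $(k+1)^d$ of them, each with coefficient norm at most $C_d$. Undoing the rescaling multiplies the coefficient norm by at most $(2m^5)^d$.
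\end{proof}

\subsection{Polar derivatives}

For $1\le\ell\le d$ and $z\in\R^k$, the polar derivative of $p\in\Pc_{k,\ell}$ is
\[
\partial_z^{(\ell)}p(x)=p(x)+\tfrac1\ell\langle\nabla p(x),z-x\rangle.
\]
By Euler's identity it lies in $\Pc_{k,\ell-1}$. It is linear in $p$, affine in $z$, and fixes constants. Checking one monomial at a time shows that
\begin{equation}\label{eq:polar}
\|\partial^{(\ell)}_zp\|_1\le\max\{1,\|z\|_\infty\}\,\|p\|_1.
\end{equation}
On polynomial maps it acts coordinatewise.

\begin{lemma}\label{lem:polar}
Let $m\ge50d$, let $k,j,r\le m$ be positive integers, let $1\le\ell\le d$, and let $a,H'\ge1$. Let $Q:\R^k\to\R^j$ have coordinates in $\Pc_{k,\ell}$ with coefficient norm at most $H'$. Suppose that $\|Q\|_\infty\le a$ on a subset of relative volume at least $e^{-r}$ in an $m$-cube $\Gamma$. Let $G$ be a $k\times9r$ standard Gaussian matrix.

With probability at least $1-3e^{-r/2}$, there is a point $z$ in the range of $G$ with $|z|\le m^3$ such that $\|\partial_z^{(\ell)}Q\|_\infty\le m^{10}a$ on a subset of $\Gamma$ of relative volume at least $(H'm^{2d+5})^{-9r}$.
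\end{lemma}

\begin{proof}
Let $h$ be the half-side of $\Gamma$, let $E=\{x\in\Gamma:\|Q(x)\|_\infty\le a\}$, and let $\nabla Q$ be the Jacobian matrix.

\emph{Step 1: the Jacobian has low approximate rank.} Put $\Delta=(e^2m^2da/h)^r$. Choose $r$ coordinates of $Q$ and $r$ variables, and fix the other variables. The resulting map $\R^r\to\R^r$ takes each value at no more than $d^r$ nonsingular points, by B\'ezout's theorem. On $E$ its values lie in $[-a,a]^r$. By the area formula, the points of $E$ at which this $r\times r$ minor exceeds $\Delta$ in absolute value have relative volume at most
\[
\frac{d^r(2a)^r}{\Delta\,(2h)^r}=(e^2m^2)^{-r}.
\]
There are at most $m^{2r}$ minors, and $e^{-2r}\le\frac12e^{-r}$. So on a set $E_1\subseteq E$ of relative volume at least $\frac12e^{-r}$, all $r\times r$ minors are at most $\Delta$ in absolute value. By the Cauchy--Binet formula, the $r$-th singular value of $\nabla Q(x)$ satisfies
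\[
\sigma_r(x)\le m\Delta^{1/r}\le8dm^6a\qquad(x\in E_1).
\]
If $r>\min\{k,j\}$, then $\sigma_r=0$ and the same bound holds.

\emph{Step 2: a random subspace reaches most of these points.} For $x\in E_1$, let the rows of $V_x$ be the top $\min\{r-1,k\}$ right singular vectors of $\nabla Q(x)$. Then $V_xG$ is a standard Gaussian matrix. By Fact~\ref{fact:gauss}, all its singular values are at least $1$, except with probability $e^{-r/2}$. By Markov's inequality and Fact~\ref{fact:gauss} again, with probability at least $1-3e^{-r/2}$ this holds on a set $E_2\subseteq E_1$ of at least half the volume, and also $\|G\|\le5\sqrt m$. Fix such a $G$.

For $x\in E_2$, there is a vector $u_x$ with $V_xGu_x=V_xx$ and $|u_x|\le|x|\le m^2$. The vector $Gu_x-x$ is orthogonal to the rows of $V_x$. Therefore
\[
|\nabla Q(x)(Gu_x-x)|\le\sigma_r(x)\cdot6m^{5/2}\le m^{9.5}a.
\]

\emph{Step 3: one point serves many $x$.} On $\Gamma$, each coordinate of $Q$ has gradient of length at most $dH'm^{2d}$. Take a $\xi$-net of the ball of radius $m^2$ in $\R^{9r}$, with $\xi=1/(5dH'm^{2d+1})$. It can be chosen with at most $(3m^2/\xi)^{9r}\le(H'm^{2d+4})^{9r}$ points. Replacing $u_x$ by a nearest net point $u$ changes each coordinate of $\nabla Q(x)Gu_x$ by at most $1$. Hence
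\[
\|\partial^{(\ell)}_{Gu}Q(x)\|_\infty\le a+m^{9.5}a+1\le m^{10}a.
\]
Some net point $u$ satisfies this on a set of relative volume at least
\[
\tfrac14e^{-r}(H'm^{2d+4})^{-9r}\ge(H'm^{2d+5})^{-9r}.
\]
Take $z=Gu$, which has $|z|\le5m^{5/2}\le m^3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ladder}}

Put
\[
b=\lceil b_0\log(e/\beta)\rceil,\qquad m=b^{d^2+d+2},\qquad L=m^{10d+2}.
\]
Then $m\le L\le\Lambda(\beta)$. The constants $C_d$ below do not depend on $b_0$, and we take $b_0$ large compared with them. If a ladder exists, its first $m$ polynomials give closed sets
\[
A_j=\{|q_j|\ge L\text{ and }|q_i|\le1\text{ for all }i<j\}
\]
of measure at least $\beta$. By Lemma~\ref{lem:loc}, we pass to a log-concave $\nu$ of dimension $k\le m$ with $\nu(A_j)\ge\beta/2$. We have $k\ge1$ because $A_1$ and $A_2$ are disjoint. After an affine change of variables, $\nu$ is isotropic on $\R^k$. For $i<m$ we have $|q_i|\le1$ on $A_m$, so Lemma~\ref{lem:coef} gives $\|q_i\|_1\le e^{C_db}$.

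\medskip\noindent\textbf{Small-ball events.}
Fix $j<m$. By Lemma~\ref{lem:cube}, $A_j$ has relative volume at least $c\beta$ in an $m$-cube $\Gamma_j$. On this cube $|q_j|\le e^{C_db}$. Split this range into unit intervals and take the one that receives the largest part of $A_j\cap\Gamma_j$. We obtain a value $v_j$ with $L\le|v_j|\le e^{C_db}$ such that
\[
Q_j=(q_1,\dots,q_{j-1},\,q_j-v_j)
\]
satisfies $\|Q_j\|_\infty\le1$ on a subset of $\Gamma_j$ of relative volume at least $e^{-b^2}$.

\medskip\noindent\textbf{Lowering the degree.}
For $1\le i\le d$, put $r_i=b^{2i}\le m$, and let $G_i$ be independent $k\times9r_i$ standard Gaussian matrices. The same matrices are used for all $j$. Apply Lemma~\ref{lem:polar} to $Q_j$ a total of $d$ times, with $G_i$, $r_i$ and degree $d-i+1$ in the $i$-th step.

By \eqref{eq:polar}, all coefficient norms stay below $e^{C_db}$. So the $i$-th step turns relative volume $e^{-r_i}$ into relative volume at least $e^{-C_dbr_i}\ge e^{-b^2r_i}$, as the next step requires. The total failure probability over all $i$ and $j$ is at most $3dm\,e^{-b^2/2}<1$. Fix matrices for which every step succeeds.

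For each $j<m$ we obtain points $z_{j,i}$ in the range of $G_i$, with $|z_{j,i}|\le m^3$. They define a linear functional on $\Pc_{k,d}$,
\[
\chi_j=\partial^{(1)}_{z_{j,d}}\circ\dots\circ\partial^{(d)}_{z_{j,1}},\qquad\chi_j(1)=1.
\]
The map $\chi_j(Q_j)$ is constant, and it is bounded by $m^{10d}$ on a nonempty set. Together with \eqref{eq:polar}, this gives
\begin{equation}\label{eq:tri}
|\chi_j(q_i)|\le m^{10d}\ \ (i<j),\qquad|\chi_j(q_j)|\ge L-m^{10d},\qquad|\chi_j(q_i)|\le e^{C_db}\ \ (i<m).
\end{equation}
The composition is affine in each of its $d$ points. Hence all the $\chi_j$ lie in one linear space, of dimension at most
\[
W=\prod_{i=1}^d(9r_i+1)\le10^db^{d^2+d}.
\]

\medskip\noindent\textbf{Counting.}
The vectors $y_j=(\chi_j(q_i))_{i<m}$, for $j<m$, span a space of dimension at most $W$. Their $2^{m-1}$ subset sums have $\ell_\infty$ norm at most $me^{C_db}$. Take two different subsets, and let $i$ be the least index in their symmetric difference. By \eqref{eq:tri}, the $i$-th coordinates of the two sums differ by at least $L-m^{10d+1}\ge1$. Comparing volumes in the span gives
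\[
2^{m-1}\le\big(1+2me^{C_db}\big)^W.
\]
So $m\le C_db^{d^2+d+1}$, which is false for large $b_0$.\qed

\section{Analysis of Algorithm~\ref{alg:filter}}

\subsection{Proof of Proposition~\ref{prop:good}}

A slab is given by at most $s$ monomials and two affine threshold conditions on them. By Sauer's lemma, slabs have $(nM)^{O(ds)}$ traces on any $2M$ points. The trace of a set in Definition~\ref{def:good} is determined by the traces of at most $J_0\gamma^{-2}$ slabs and by at most $\gamma^{-2}$ signed monomials. So the logarithm of the growth function is at most $\Xi^{O(1)}\log M$. The Vapnik--Chervonenkis inequality \cite{VC} bounds the uniform deviation by
\[
C\sqrt{\big(\Xi^{O(1)}\log M+\log(1/\delta)\big)/M}
\]
with probability $1-\delta$. This is at most $\tau$ for the stated $M$.\qed

\subsection{Proof of Theorem~\ref{thm:filter}}

We use only two properties of $w$. The corrupted mass is at most $\eta\le\rho/8$, and
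\begin{equation}\label{eq:dom}
w_c(E)\le D(E)+\tau\quad\text{for every intersection $E$ of at most $J_0$ slabs.}
\end{equation}

\medskip\noindent\textbf{(a) implies (b).}
Under (a), $\Pr_R$ gives probability at least $3/4$ to the clean points. If $\E_Rq^2\le1$, then $\Pr_R(|q|>2)\le1/4$. Hence $w_c(|q|\le2)\ge\frac12w(R)\ge\frac3{32}\epsilon$, and $D(|q|\le2)\ge\epsilon/32$ by \eqref{eq:dom}. Lemma~\ref{lem:coef}, applied to the marginal of $D$ on the attributes of $q$, gives $\|q\|_1\le H$.

\medskip
We prove (a) by induction on the number of cuts. Initially $w_c(X)\ge\frac78\rho$. Suppose that (a) held before each cut made so far. It suffices to show that each kind of cut has removed clean mass at most $\rho/16$ in total.

\medskip\noindent\textbf{Tail cuts.}
By (b), every threshold satisfies $t\le t_1$. Fix $t$. Each cut with this threshold removes mass at least $\frac23t^{-5}\cdot\frac34\rho$, so there are at most $2t^5$ such cuts. Let $q_j$ be their polynomials, and let $R_j$ be the region just before the $j$-th of them. Put $\tilde q_j=\Lambda_tq_j/t$. By Chebyshev's inequality,
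\[
w_c(R_j\cap\{|\tilde q_j|>1\})\le\rho\Lambda_t^2/t^2.
\]
Put $\beta=\epsilon t^{-7}/4\le\rho t^{-7}$, and note that $\tau\le\beta/2$ and $\Lambda_t\le t\le J_0$. If some of the $\tilde q_j$ formed a $(\Lambda_t,\beta)$-ladder for $w_c$, then by \eqref{eq:dom} they would form a $(\Lambda_t,\beta/2)$-ladder for $D$. Since $\Lambda_t=\Lambda(\beta/2)$, Theorem~\ref{thm:ladder} rules this out. By Lemma~\ref{lem:cover}, the clean mass removed at threshold $t$ is at most
\[
\frac{\rho\Lambda_t^3}{t^2}+2t^5\cdot\rho t^{-7}\le\frac{2\rho}t.
\]
Summing over powers of two $t\ge t_0\ge64$ gives at most $\rho/16$.

\medskip\noindent\textbf{Covariance cuts.}
The polynomial $P$ involves at most $4ds$ attributes. Its monomials use disjoint attributes, so $\E_D|\nabla P|^2\le C_ds$ by Fact~\ref{fact:lc}(b). By Fact~\ref{fact:lc}(c), Chebyshev's inequality and the choice of $s$,
\[
D\big(|P-\E_DP|>s^{3/4}\big)\le\frac{C_d\log s}{\sqrt s}\le\frac{\lambda\epsilon}{200}.
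\]
By \eqref{eq:dom}, this event has clean mass at most $\lambda\epsilon/100\le\lambda\rho/25$. So $\Pr_R(|P-\E_DP|\le s^{3/4})>1/2$, and the median $a$ is within $s^{3/4}$ of $\E_DP$. Therefore the cut removes clean mass at most $\lambda\rho/25$.

On the other hand, $\Cov_R(\phi,P)\ge s\theta$ and $|\phi|\le B^{4d}$ on $R$. Also $|P-a|\le2sB^{4d}$ on $R$. Hence
\[
\frac{s^2\theta^2}{B^{8d}}\le\Var_R(P)\le4s^{3/2}+4s^2B^{8d}\,\Pr\nolimits_R\big(|P-a|>2s^{3/4}\big).
\]
Since $s\ge\lambda^{-2}$, the term $4s^{3/2}$ is at most half of the left side. So the last probability is at least $\lambda$, and the cut removes total mass at least $\frac34\lambda\rho$. There are thus at most $4/(3\lambda)$ covariance cuts. Together they remove clean mass at most $4\rho/75\le\rho/16$.

\medskip
This proves (a). The number of cuts is at most $\sum_{t\le t_1}2t^5+4/(3\lambda)\le J_0$, where $t$ runs over powers of two.\qed

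\subsection{Proof of Theorem~\ref{thm:kurt}}

\begin{lemma}\label{lem:block}
Suppose the attributes are split into independent blocks, and every polynomial of degree at most $d$ in a single block has kurtosis at most $\kappa_1$. Then every polynomial of degree at most $d$ satisfies $\E p^4\le(16\kappa_1)^d(\E p^2)^2$.
\end{lemma}

\begin{proof}
Put $\vartheta=\frac12\kappa_1^{-1/4}\le\frac12$. Let $q$ be a polynomial of degree at most $d$ in one block, with mean zero and variance $\sigma^2$. Using $4|a||\vartheta q|^3\le2a^2\vartheta^2q^2+2\vartheta^4q^4$, we get for every real $a$ that
\[
\E(a+\vartheta q)^4\le a^4+8\vartheta^2a^2\sigma^2+3\vartheta^4\kappa_1\sigma^4\le(a^2+\sigma^2)^2.
\]
So $a+q\mapsto a+\vartheta q$ is a contraction from $L^2$ to $L^4$ on these polynomials. By Minkowski's integral inequality, so is the tensor product $U$ of these maps over all blocks.

Write $p=\sum_Ip_I$ for the orthogonal decomposition in which $p_I$ depends on the blocks in $I$ and has mean zero in each of them. A monomial meets at most $d$ blocks, so only sets with $|I|\le d$ occur. Therefore $\|p\|_4=\|U\sum_I\vartheta^{-|I|}p_I\|_4\le\vartheta^{-d}\|p\|_2$.
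\end{proof}

We first note a consequence of tail bounds. If $\Pr_R(|q|\ge t)<t^{-5}$ for all powers of two $t\ge t_0$, then
\begin{equation}\label{eq:tail}
\E_Rq^4\le t_0^4+\sum_t(2t)^4t^{-5}\le2t_0^4.
\end{equation}
When the filter returns, this holds for every $q\in\mathcal Q_T$ and every cluster $T$. The maximum of a norm over the unit sphere is at most twice its maximum over a $\frac12$-net. So every polynomial of degree at most $d$ in a single cluster has kurtosis at most $32t_0^4$.

Now split the attributes of $p^*$ as follows. Start $T_1$ with any one of them, and add attributes of $p^*$ from $\Nb(T_1)$ for as long as possible. Repeat on the remaining attributes to get $T_2,\dots,T_k$, with $k\le K$. Each $T_i$ is a cluster, and $\Nb(T_i)$ misses $T_{i+1}\cup\dots\cup T_k$. The families in Step 2 are maximal. Hence $|\Cov_R(\phi,\psi)|<\theta$ whenever $\phi$ is a monomial in $T_i$ and $\psi$ is a monomial in the later blocks, both of degree at most $4d$.

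Let $\tilde\E$ denote expectation under the product of the marginals of $\Pr_R$ on $T_1,\dots,T_k$. Splitting off one block at a time shows that
\[
|\E_R\phi-\tilde\E\phi|\le K\theta B^{4d}=H^{-4}
\]
for every monomial $\phi$ of degree at most $4d$ in the attributes of $p^*$. Normalize $\E_R(p^*)^2=1$, so that $\|p^*\|_1\le H$ by Theorem~\ref{thm:filter}(b). Then $\E_R$ and $\tilde\E$ differ by at most $1$ on $(p^*)^2$ and on $(p^*)^4$. By Lemma~\ref{lem:block},
\[
\E_R(p^*)^4\le1+(512t_0^4)^d\big(\tilde\E(p^*)^2\big)^2\le1+4(512t_0^4)^d=\kappa.\eqno\qed
\]

\section{Performance Guarantees on the Output of Algorithm~\ref{alg:main}}

\subsection{Proof of Lemma~\ref{lem:weak}}

Normalize $\E_R(p^*)^2=1$. H\"older's inequality gives $\E_R|p^*|\ge(\kappa')^{-1/2}$. Property (b) gives $\E_R|p^*|\ge1/t_1$. By (a), $w(R)\ge3\epsilon/16$, so the corrupted points have $\Pr_R$-probability at most $16\eta/(3\epsilon)\le1/(7\kappa')$. By H\"older's inequality again, their contribution to $\E_R|p^*|$ is at most
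\[
(7\kappa')^{-3/4}(\kappa')^{1/4}\le\tfrac14(\kappa')^{-1/2}\le\tfrac14\E_R|p^*|.
\]
On clean points $yp^*=|p^*|$. Hence $\E_R[yp^*]\ge\frac12\E_R|p^*|\ge1/(2t_1)$. Since $\|p^*\|_1\le H$, some signed monomial has $\E_R[y\phi]\ge1/(2t_1H)$. Multiplying by $w(R)B^{-d}$ gives at least $3\epsilon/(32t_1^2)=\frac32\gamma$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:good} we may assume that $S$ is good. Define
\[
\omega(z)=\int_z^\infty\min\{1,\max\{0,1-u\}\}\,du,\qquad\Phi(F)=\frac1M\sum_{(x,y)}\omega(yF(x)),
\]
where the sum is over the retained samples. Then $\Phi\ge0$, $\Phi(0)\le\frac12$, and $\omega'$ is $1$-Lipschitz.

Consider a round with $\rho>\epsilon/4$. By Theorems~\ref{thm:filter} and~\ref{thm:kurt} and Lemma~\ref{lem:weak}, the function $h=B^{-d}\phi\mathbf 1_R$ satisfies $|h|\le1$ and $\int yh\,dw\ge\gamma$. So
\[
\Phi(F+\gamma h)\le\Phi(F)-\gamma\int yh\,dw+\frac{\gamma^2}2\le\Phi(F)-\frac{\gamma^2}2.
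\]
There are therefore at most $\gamma^{-2}$ updates, and the final $F$ has the form in Definition~\ref{def:good}.

A misclassified retained sample has mass $1/M$, so at the end there are at most $\epsilon M/4$ of them. Any other point of $S$ that $\hat f$ misclassifies was either replaced or lies outside $X$. Using goodness twice,
\[
\Pr_{x\sim D}(\hat f(x)\ne f^*(x))\le\frac\epsilon4+\eta+\Big(\frac\epsilon8+\tau\Big)+\tau\le\epsilon.
\]

The filter makes $\Xi^{O(1)}$ passes in total. Each pass computes $n^{O(d)}$ covariances and examines $n\,\Xi^{O(K)}2^{O(K^d)}$ polynomials on $M$ points. This gives the running time. If $S$ is not good, we simply stop when this time is exceeded.\qed

\section{Proof of Theorem~\ref{thm:large}}

\noindent\textbf{(i)} Take $K=n$ and replace Steps 2--4 of the filter by the following. Ask the oracle for $q$, normalize $\E_Rq^2=1$, and make a tail cut with $q$ if possible. Otherwise return $R$. Theorem~\ref{thm:filter} still applies. On return, \eqref{eq:tail} holds for $q$, so every polynomial has kurtosis at most $2gt_0^4$. Now use Lemma~\ref{lem:weak} with $\kappa'=2gt_0^4$ and the proof of Theorem~\ref{thm:main}.

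\medskip\noindent\textbf{(ii)} We recall the argument of \cite{HT}. Let $\zeta(x)$ be the vector of an orthonormal basis of $\Pc_{n,d}$ under the given measure; it has at most $N$ entries. Put $A_u=\E[\langle u,\zeta\rangle^2\zeta\zeta^\top]$. Let $\mathcal U$ consist of the coordinate vectors $e_i$ and the vectors $\zeta(x)/|\zeta(x)|$ for $x$ in the support. The candidates are the members $u$ of $\mathcal U$ and a top unit eigenvector of each $A_u$. Return the candidate with the largest fourth moment, and call that moment $\kappa^*$.

By Cauchy--Schwarz, $\|A_u\|\le\kappa^*$ for every $u\in\mathcal U$. For any unit vector $v$,
\[
\big(\E\langle v,\zeta\rangle^4\big)^2\le\|A_v\|_F^2=\E\big[\langle v,\zeta\rangle^2|\zeta|^2\,v^\top A_{\zeta/|\zeta|}v\big]\le\kappa^*\sum_iv^\top A_{e_i}v\le N(\kappa^*)^2.
\]

\medskip\noindent\textbf{(iii)} Run Algorithm~\ref{alg:main} on the given distribution in place of the sample. That distribution is the sum of a measure dominated by the law of $(x,f^*(x))$ and a measure of mass at most $\eta$. So \eqref{eq:dom} holds, and Theorem~\ref{thm:filter} and Lemma~\ref{lem:weak} apply.

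We stop when an estimate of $\rho$, accurate to $\epsilon/20$, is at most $0.3\epsilon$. So $\rho>\epsilon/4$ whenever we continue, and $\rho\le0.35\epsilon$ when we stop. By Theorem~\ref{thm:filter}(a), $w(R)\ge3\epsilon/16$. Conditional expectations of bounded functions can therefore be estimated with queries of tolerance $\Xi^{-O(1)}$.

In each pass of the filter, estimate all moments of degree at most $4d$. Make them accurate enough that $\E_Rq^2$ and $\E_Rq^4$ are known within $0.01$ whenever $\|q\|_1\le H$. With no further queries, search for a $K$-sparse $q$ with $\|q\|_1\le H$ whose estimated second moment is at most $0.99$ and whose estimated fourth moment is at least $3t_0^4$.

Suppose one is found. Then $\E_Rq^2\le1$, and by \eqref{eq:tail} some power of two $t\in[t_0,t_1]$ has $\Pr_R(|q|\ge t)\ge t^{-5}$. Estimating these probabilities within $t_1^{-5}/6$ yields a $t$ with $\Pr_R(|q|\ge t)\ge\frac23t^{-5}$. We make that cut, as Theorem~\ref{thm:filter} permits.

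Suppose none is found. Scale $p^*$ so that $\E_R(p^*)^2=0.98$. By Theorem~\ref{thm:filter}(b) it was included in the search, so its kurtosis is at most $5t_0^4$. Lemma~\ref{lem:weak} gives a monomial with correlation at least $\frac32\gamma$. Estimates accurate to $\gamma/4$ find one with correlation at least $\gamma$.

The potential argument now gives at most $\gamma^{-2}$ rounds, each with at most $J_0+1$ passes of $n^{O(d)}+O(\log t_1)$ queries. The final error is at most $0.35\epsilon+\eta+\epsilon/8\le\epsilon$.\qed

\end{document}
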